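\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,microtype}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\NN}{\mathbb N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bA}{\mathsf A}
\newcommand{\bB}{\mathsf B}
\title{Ballot words and the Narayana product for two-row grids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The support enumerator of a two-row grid without its maximum is a product of Narayana polynomials of types~A and~B. Athanasiadis and Chapoton conjectured this formula, and Zhong proved it by computing the trace of a commutator of transfer operators. We give a short elementary proof. Each lattice point is cut into a sequence of pairs of ballot words, and the order-ideal inequalities become a condition on the lengths of the pieces alone. The cycle lemma removes this condition, and Lagrange inversion leaves a telescoping sum. The same cutting gives Zhong's row refinement and five-parameter transfer identity, as well as a positive formula for every two-row Ferrers poset. Ballot words also give the cubic equation for combs directly.
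\end{abstract}

\section{Introduction}

Let $\NN$ be the set of nonnegative integers, and let $s(\mathbf x)$ be the number of nonzero entries of a vector $\mathbf x$. Athanasiadis and Chapoton~\cite{AC} attach to a finite poset $P$ the polytope and the polynomial
\[
 \cQ_P=\Bigl\{\mathbf x\in\mathbb R_{\ge0}^P:
 \sum_{e\in I}x_e\le|I|\text{ for all order ideals }I\Bigr\},
 \qquad
 H_P(z)=\sum_{\mathbf x\in\cQ_P\cap\NN^P}z^{s(\mathbf x)}.
\]
We refer to them as the preorder polytope and the support enumerator of $P$.

Several properties of $H_P$ are known for all $P$. Dai, Hou, Liu, Thawinrak, and Wang~\cite[Theorem 1.3]{DHLTW} showed that dual posets have the same enumerator. Zhong~\cite[Theorem 1]{ZhongGamma} and Thawinrak~\cite{Thawinrak} showed that $H_P$ is $\gamma$-positive, that is, a nonnegative combination of the polynomials $z^j(1+z)^{|P|-2j}$.

Our subject is an exact evaluation, conjectured in~\cite[Section 9.3]{AC} and proved by Zhong~\cite[Theorem 1.1]{Zhong}. For $m\ge k\ge0$, let $P_{m,k}$ be the two-row Ferrers poset, generated by two chains $e_1<\dots<e_m$ and $f_1<\dots<f_k$ and the relations $e_j<f_j$ for $j\le k$. Then $P_n=P_{n,n-1}$ is the $n\times2$ grid with its top element deleted. The Narayana polynomials of types~A and~B are
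\[
 N_n(z)=\frac1n\sum_{j=0}^{n-1}\binom nj\binom n{j+1}z^j,
 \qquad
 B_n(z)=\sum_{j=0}^n\binom nj^2z^j.
\]

\begin{theorem}[Zhong]\label{thm:product}
If $n\ge1$, then
\[
 H_{P_n}(z)=N_n(z)B_n(z).
\]
In particular, $\cQ_{P_n}$ contains $\frac1{n+1}\binom{2n}{n}^2$ lattice points.
\end{theorem}

The only earlier proof known to us is the one in~\cite[Sections 2--4]{Zhong}. It encodes the lattice points by reflected walks in a quadrant and conjugates the transfer operators to a pair with a rank-one commutator. It then evaluates the trace of a commutator of infinite matrices in two ways, using a truncation, a passage to bilateral shifts, and a resolvent identity.

We replace all of these steps by one bijection (Lemma~\ref{lem:cut}) and a rotation of the pieces it produces (Lemma~\ref{lem:cycle}). The bijection cuts the second row at its record lows, and cuts the first row at its last passages through the matching levels. The Lagrange inversion formula is the only result that we use without proof, apart from elementary binomial identities.

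The individual tools are classical. Cutting a walk at its records is the ladder decomposition~\cite[Chapter XII]{Feller}, and last-passage cuts are standard in lattice path enumeration~\cite{Krattenthaler}. The cycle lemma goes back to Dvoretzky and Motzkin~\cite{DM}, Spitzer~\cite{Spitzer}, and Raney~\cite{Raney}. From~\cite{Zhong} we keep the observation that only the running minimum of the second row matters, and the telescoping in the last line. Our contribution is the simultaneous cutting of the two rows, which makes the cycle lemma applicable.

Since the bijection works for all row lengths, it also has the following consequence.

\begin{theorem}\label{thm:ferrers}
If $m\ge k\ge0$, then
\begin{equation}\label{eq:ferrers}
 H_{P_{m,k}}(z)=\sum_{r\ge1}z^{r-1}\sum\ \prod_{\ell=1}^rN_{m_\ell}(z)N_{k_\ell}(z).
\end{equation}
The inner sum runs over compositions $(m_1,\dots,m_r)$ of $m+1$ and $(k_1,\dots,k_r)$ of $k+1$ into positive parts with $m_1+\dots+m_\ell\le k_1+\dots+k_\ell$ for all $\ell<r$. Hence $H_{P_{m,k}}$ is $\gamma$-positive, as first shown in~\cite[Theorem 1.2]{Zhong}.
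\end{theorem}

Sections~\ref{sec:words} and~\ref{sec:product} contain the whole proof of Theorem~\ref{thm:product}, including its refinement by rows. The later sections are by-products and are not needed for it. Section~\ref{sec:transfer} recovers Zhong's transfer identity, Section~\ref{sec:combs} recovers Zhong's equation for combs, and Section~\ref{sec:positivity} proves Theorem~\ref{thm:ferrers}.

\section{Ballot words and the two-row decomposition}\label{sec:words}

A word $\bu=u_1\cdots u_l$ is a finite, possibly empty, sequence of letters from $\NN$. It has length $|\bu|=l$ and \emph{height} $\hgt(\bu)=\sum_i(1-u_i)$. Thus the letter $0$ raises the height by one, and no other letter raises it. A word is \emph{ballot} if all its prefixes have nonnegative height. Put
\[
 Z_z(t)=\sum_{\bu\text{ ballot}}z^{s(\bu)}t^{|\bu|+1}.
\]
This series satisfies the familiar Narayana equation.

\begin{lemma}\label{lem:ballot}
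We have $Z_z=t(1+zZ_z)(1+Z_z)$.
\end{lemma}

\begin{proof}
Cut a ballot word after its longest prefix of height zero. This prefix is empty or equals $\bu\,c$, where $\bu$ is any ballot word and $c=\hgt(\bu)+1>0$. The remainder is empty or equals $0\,\bv$, where $\bv$ is any ballot word. The two parts contribute $1+zZ_z$ and $1+Z_z$.
\end{proof}

Write a point of $\NN^{P_{m,k}}$ as a pair of words $\ba=a_1\cdots a_m$ and $\bb=b_1\cdots b_k$, one for each row. Let $p_i=\hgt(a_1\cdots a_i)$ and $q_j=\hgt(b_1\cdots b_j)$, so that $p_0=q_0=0$. The order ideals are the sets $\{e_1,\dots,e_i,f_1,\dots,f_j\}$ with $j\le i$. Hence $(\ba,\bb)$ lies in $\cQ_{P_{m,k}}$ if and only if
\begin{equation}\label{eq:feasible}
 p_i+q_j\ge0\qquad(0\le j\le k,\ \ j\le i\le m).
\end{equation}

By a \emph{list} we mean a sequence $(\bu_1,\bv_1),\dots,(\bu_r,\bv_r)$ of $r\ge1$ pairs of ballot words. For $0\le\ell\le r$ set
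\[
 i_\ell=\sum_{\nu=1}^{\ell}(|\bu_\nu|+1),\qquad
 j_\ell=\sum_{\nu=1}^{\ell}(|\bv_\nu|+1).
\]
The \emph{size} of the list is $(i_r,j_r)$. The list is \emph{admissible} if $i_\ell\le j_\ell$ for $1\le\ell<r$.

\begin{lemma}\label{lem:cut}
The rule
\begin{equation}\label{eq:glue}
 \ba=\bu_1\,0\,\bu_2\cdots0\,\bu_r,\qquad
 \bb=\bv_1\,c_1\,\bv_2\cdots c_{r-1}\,\bv_r,\qquad
 c_\ell=\hgt(\bu_\ell)+\hgt(\bv_\ell)+2,
\end{equation}
is a bijection from the admissible lists of size $(m+1,k+1)$ to the lattice points of $\cQ_{P_{m,k}}$. It satisfies $s(\ba)=\sum_\ell s(\bu_\ell)$ and $s(\bb)=r-1+\sum_\ell s(\bv_\ell)$.
\end{lemma}

\begin{proof}
Apply~\eqref{eq:glue} to any list of this size. The formulas for $s$ hold because $c_\ell>0$. The $\ell$th inserted letters occupy position $i_\ell$ of $\ba$ and position $j_\ell$ of $\bb$, and $c_\ell$ is chosen so that $\hgt(\bu_\ell\,0)=-\hgt(\bv_\ell\,c_\ell)>0$. So there are levels $0=h_0<h_1<\dots<h_{r-1}$ with $p_{i_\ell}=h_\ell=-q_{j_\ell}$. Since the pieces are ballot,
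\begin{enumerate}
\item[(i)] $j_1<\dots<j_{r-1}$ are exactly the indices $j\ge1$ with $q_j<\min(q_0,\dots,q_{j-1})$;
\item[(ii)] for $1\le\ell<r$, the last index $i$ with $p_i<h_\ell$ is $i_\ell-1$.
\end{enumerate}
These properties locate the inserted letters from $(\ba,\bb)$, so the map is injective. By~(i), it suffices to test~\eqref{eq:feasible} for $j=j_0,\dots,j_{r-1}$. The test for $j_0=0$ always succeeds, because $\ba$ is ballot. For $\ell\ge1$ the test asks that $p_i\ge h_\ell$ for all $i\ge j_\ell$, and by~(ii) this means $i_\ell\le j_\ell$. Thus $(\ba,\bb)$ satisfies~\eqref{eq:feasible} exactly when the list is admissible.

Conversely, let $(\ba,\bb)$ satisfy~\eqref{eq:feasible}. Define $r$ and the $j_\ell$ by~(i), put $h_\ell=-q_{j_\ell}$, and define the $i_\ell$ by~(ii), with $i_0=j_0=0$. By~\eqref{eq:feasible}, all $p_i$ are nonnegative and $p_m\ge h_{r-1}$. As $p$ rises by at most one per step, it follows that $0<i_1<\dots<i_{r-1}\le m$, with $a_{i_\ell}=0$ and $p_{i_\ell}=h_\ell$. Deleting the letters $a_{i_\ell}$ and $b_{j_\ell}$ for $1\le\ell<r$ leaves pieces $\bu_1,\dots,\bu_r$ and $\bv_1,\dots,\bv_r$. They are ballot, since $p$ never falls below $h_\ell$ after $i_\ell$, and $q$ does not fall below $-h_\ell$ before its next record. Finally, $\hgt(\bu_\ell\,0)=h_\ell-h_{\ell-1}=-\hgt(\bv_\ell\,b_{j_\ell})$ gives $b_{j_\ell}=c_\ell$. So $(\ba,\bb)$ comes from a list, which is admissible by the first paragraph.
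\end{proof}

As an illustration, the list $(\varnothing,0),(0,\varnothing),(02,1)$ has $(i_1,i_2,i_3)=(1,3,6)$ and $(j_1,j_2,j_3)=(2,3,5)$. With the inserted letters underlined, it gives the point $\ba=\underline0\,0\,\underline0\,0\,2$, $\bb=0\,\underline3\,\underline3\,1$ of $\cQ_{P_{5,4}}$.

\section{The cycle lemma and the Narayana product}\label{sec:product}

For $P_n$ the lists have size $(n+1,n)$. The two components differ by one, which is the situation of the cycle lemma.

\begin{lemma}\label{lem:cycle}
If a list of $r$ pairs has size $(n+1,n)$, then exactly one of its $r$ cyclic shifts is admissible.
\end{lemma}

\begin{proof}
Let $D_\ell=j_\ell-i_\ell$, so that $D_r=-1$. The shift that ends with the $g$th pair is admissible if and only if $D_\ell-D_g\ge0$ for $g<\ell\le r$ and $D_\ell-1-D_g\ge0$ for $1\le\ell<g$. This says that $g$ is the first index at which $D_1,\dots,D_r$ attains its minimum.
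\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
Let $\mathcal G_n(x,y)$ be the sum of $x^{s(\ba)}y^{s(\bb)}$ over the lattice points of $\cQ_{P_n}$. By Lemma~\ref{lem:cut}, it counts the admissible lists of size $(n+1,n)$ with weight $y^{r-1}\prod_\ell x^{s(\bu_\ell)}y^{s(\bv_\ell)}$. Cyclic shifts preserve size and weight. By Lemma~\ref{lem:cycle}, we may therefore count all lists of $r$ pairs and divide by $r$:
\begin{equation}\label{eq:cycles}
 \mathcal G_n(x,y)=\sum_{r=1}^n\frac{y^{r-1}}r\,\bigl([t^{n+1}]Z_x^r\bigr)\bigl([t^n]Z_y^r\bigr).
\end{equation}

Lagrange inversion~\cite[Theorem 5.4.2]{Stanley} states that if $Z=t\phi(Z)$ and $\phi(0)\ne0$, then $[t^n]Z^r=\frac rn[w^{n-r}]\phi(w)^n$ for $n,r\ge1$. By Lemma~\ref{lem:ballot} it applies to $Z_z$ with $\phi(w)=(1+zw)(1+w)$. Put
\[
 S_r(z)=[w^{n-r}]\phi^n=\sum_j\binom nj\binom n{j+r}z^j,
\]
so that $S_0=B_n$, $S_1=nN_n$, and $S_{n+1}=0$. Then $[t^n]Z_z^r=\frac rnS_r$. Since $\phi-w\phi'=1-zw^2$, we also have
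\begin{equation}\label{eq:lagrange}
 [t^{n+1}]Z_z^r=\Bigl(1-\frac{n+1-r}{n+1}\Bigr)[w^{n+1-r}]\phi^{n+1}
 =[w^{n+1-r}](\phi-w\phi')\phi^n=S_{r-1}-zS_{r+1}.
\end{equation}
So~\eqref{eq:cycles} becomes
\begin{equation}\label{eq:rows}
 \mathcal G_n(x,y)=\frac1n\sum_{r=1}^ny^{r-1}S_r(y)\bigl(S_{r-1}(x)-xS_{r+1}(x)\bigr).
\end{equation}
At $x=y=z$ the sum telescopes:
\[
 H_{P_n}(z)=\frac1n\sum_{r=1}^n\bigl(z^{r-1}S_{r-1}S_r-z^rS_rS_{r+1}\bigr)=\frac{S_0S_1}n=N_n(z)B_n(z).
\]
The number of lattice points is the value at $z=1$, which is $\frac1n\binom{2n}n\binom{2n}{n-1}=\frac1{n+1}\binom{2n}n^2$.
\end{proof}

Formula~\eqref{eq:rows} is the row refinement of~\cite[Theorem 4.1]{Zhong}. The proof also explains why each of its terms has nonnegative coefficients: the $r$th term counts the lattice points for which $q$ has $r-1$ record lows.

\section{The transfer identity from Motzkin words}\label{sec:transfer}

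Restricting Lemma~\ref{lem:cut} to the letters $0,1,2$ gives the operator identity on which the original proof rests. On a space with basis $|0\rangle,|1\rangle,\dots$, let $U|i\rangle=|i+1\rangle$ and $L|i\rangle=|i-1\rangle$, where $|{-1}\rangle=0$. Let $E_0$ fix $|0\rangle$ and kill the other basis vectors. For parameters $d_1,\beta_1,d_2,\beta_2,\kappa$, put
\[
 \bA=(U+d_1I+\beta_1L)\otimes I,\qquad
 \bB=I\otimes(U+d_2I+\beta_2L)+\kappa L\otimes E_0,
\]
and write $C^{(\nu)}_{n,r}=[w^{n-r}](1+d_\nu w+\beta_\nu w^2)^n$ for $\nu=1,2$.

\begin{theorem}[{\cite[Theorem 3.1]{Zhong}}]\label{thm:transfer}
For $n\ge1$, the diagonal entry of $\bA(\bB\bA)^{n-1}$ at $|0\rangle\otimes|0\rangle$ equals
\[
 \frac1n\sum_{r=1}^n\kappa^{r-1}C^{(2)}_{n,r}\bigl(C^{(1)}_{n,r-1}-\beta_1C^{(1)}_{n,r+1}\bigr).
\]
\end{theorem}

\begin{proof}
Apply the factors in turn to $|0\rangle\otimes|0\rangle$, choosing one summand from each. Record the choices $U$, $d_\nu I$, $\beta_\nu L$ by the letters $0,1,2$, and record $\kappa L\otimes E_0$ by $2$ as well. This is unambiguous, since $I\otimes L$ needs a positive second index and $L\otimes E_0$ needs a zero one. The factors $\bA$ spell a word $\ba$, and the factors $\bB$ spell a word $\bb$.

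Let $\mu_j=\min(q_0,\dots,q_j)$. By induction, the state after $i$ factors $\bA$ and $j$ factors $\bB$ is $|p_i+\mu_j\rangle\otimes|q_j-\mu_j\rangle$, and $\kappa$ is used exactly at the record lows of $q$. The term survives if and only if the first index never becomes negative, which is condition~\eqref{eq:feasible}. Thus the entry is a weighted count of the lattice points of $\cQ_{P_n}$ with letters in $\{0,1,2\}$ and $p_n+q_{n-1}=0$. (The same points appear in~\cite[Theorem 1]{ZhongGamma}.)

In~\eqref{eq:glue} we have $p_n+q_{n-1}=\hgt(\bu_r)+\hgt(\bv_r)$, and $c_\ell\le2$ means $\hgt(\bu_\ell)=\hgt(\bv_\ell)=0$. So these points correspond to the admissible lists of \emph{Motzkin words}, that is, ballot words of height zero on $\{0,1,2\}$. A Motzkin word is empty or is uniquely of the form $1\,\bu$ or $0\,\bu\,2\,\bv$, with $\bu,\bv$ Motzkin. If the letters $0,1,2$ have weights $1,d_\nu,\beta_\nu$, the analogue $M_\nu$ of $Z_z$ therefore satisfies $M_\nu=t(1+d_\nu M_\nu+\beta_\nu M_\nu^2)$. By Lemma~\ref{lem:cycle}, the entry is
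\[
 \sum_{r=1}^n\frac{\kappa^{r-1}}r\,\bigl([t^{n+1}]M_1^r\bigr)\bigl([t^n]M_2^r\bigr).
\]
Here $[t^n]M_2^r=\frac rnC^{(2)}_{n,r}$. The computation~\eqref{eq:lagrange}, now with $\phi-w\phi'=1-\beta_1w^2$, gives the other factor.
\end{proof}

\section{Comb posets as weighted ballot words}\label{sec:combs}

The comb $T_n$ consists of an $n$-element chain, the spine, and $n$ further maximal elements, the teeth, where the $i$th tooth covers only the $i$th spine element. Let $\mathcal K_n(x,y)$ count the lattice points of $\cQ_{T_n}$, with a factor $x$ for each nonzero spine coordinate and a factor $y$ for each nonzero tooth coordinate. The next result was obtained in~\cite{Zhong} by the kernel method, in answer to a conjecture from~\cite[Section 9.6]{AC}. We use the same letter weights, but replace the kernel equation by the cut of Lemma~\ref{lem:ballot}.

\begin{theorem}[{\cite[Theorems 1.3 and 5.1]{Zhong}}]\label{thm:comb}
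The series $W=\sum_{n\ge0}\mathcal K_n(x,y)t^{n+1}$ is determined by
\begin{equation}\label{eq:comb}
 W=t(1+yW)\bigl(1+x(1+y)W\bigr)\bigl(1+(1+y)W\bigr).
\end{equation}
Moreover,
\[
 H_{T_n}(z)=\frac1{n+1}\sum_{j=0}^n\binom{n+1}{j+1}\binom{2n+1-j}{j}z^j(1+z)^{2n-2j}.
\]
\end{theorem}

\begin{proof}
Let $\sigma_i$ and $\tau_i$ be the coordinates at the $i$th spine element from the bottom and at its tooth. An order ideal is an initial segment of the spine together with any subset of its teeth. So the ideal inequalities say that the word with letters $\sigma_i+\max(\tau_i-1,0)$ is ballot. Summing over the possible pairs $(\sigma_i,\tau_i)$, the letter $0$ has weight $1+y$, and a letter $c\ge1$ has weight $x(1+y)+y+(c-1)xy$. Thus $W$ counts weighted ballot words $\bu$ by $t^{|\bu|+1}$.

A ballot word of height $h$ has exactly $h$ factorizations $\bu'\,0\,\bu''$ with $\bu',\bu''$ ballot, one for the last departure from each level $0,\dots,h-1$. Counting every ballot word $\bu$ with multiplicity $\hgt(\bu)$ therefore gives $(1+y)W^2$. Now cut as in Lemma~\ref{lem:ballot}. The prefix is empty or equals $\bu\,c$ with $c-1=\hgt(\bu)$, so it contributes
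\[
 1+\bigl(x(1+y)+y\bigr)W+xy(1+y)W^2=(1+yW)\bigl(1+x(1+y)W\bigr).
\]
The remainder contributes $1+(1+y)W$. This proves~\eqref{eq:comb}, which fixes the coefficients of $W$ one at a time.

For $x=y=z$, equation~\eqref{eq:comb} reads $W=t\phi(W)$ with $\phi(w)=(1+zw)\bigl(1+(1+z)^2w(1+zw)\bigr)$. Hence
\[
 (n+1)H_{T_n}(z)=[w^n]\phi^{n+1}=\sum_{j=0}^n\binom{n+1}{n-j}(1+z)^{2n-2j}\,[w^j](1+zw)^{2n+1-j},
\]
which is the stated expansion.
\end{proof}

\section{A positive formula for two-row posets}\label{sec:positivity}

\begin{proof}[Proof of Theorem~\ref{thm:ferrers}]
By Section~\ref{sec:product}, the ballot words of length $n-1$ are counted by $[t^n]Z_z=S_1/n=N_n(z)$. Grouping the lists of Lemma~\ref{lem:cut} by $m_\ell=|\bu_\ell|+1$ and $k_\ell=|\bv_\ell|+1$ gives~\eqref{eq:ferrers}.

Write Lemma~\ref{lem:ballot} as $Z_z=t(1+dZ_z+zZ_z^2)$ with $d=1+z$. Treat $d$ and $z$ as variables of degrees one and two. By induction, this equation expresses $N_n$ as an element of $\NN[d,z]$ that is homogeneous of degree $n-1$. Each term of~\eqref{eq:ferrers} then has degree $2(r-1)+(m+1-r)+(k+1-r)=m+k$. It is therefore a nonnegative integer combination of the polynomials $z^j(1+z)^{m+k-2j}$.
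\end{proof}

For $(m,k)=(3,1)$ the sum has two terms, and
\[
 H_{P_{3,1}}=N_4N_2+zN_3=1+8z+15z^2+8z^3+z^4,
\]
in agreement with~\cite[Section 6]{Zhong}.

\end{document}
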